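\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\Sg}{\Sigma}
\newcommand{\TT}{\mathcal T}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tg}{\tilde\gamma}

\title[A short proof of the recovery of a recessive allele]{A short proof of the recovery of a recessive allele, with corrected time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bovier, Coquille and Neukirch found that, in the large population limit of a Mendelian diploid model, a declining recessive allele recovers after a further mutation. We give a short and elementary proof of this recovery under weaker hypotheses. The proof also determines how long the recovery takes and how rare the allele becomes. The exponents given for these two quantities in the original theorem turn out to be incorrect, and we replace them by matching upper and lower bounds. In particular, if competition depends on the phenotype alone, an initial amount $\e$ of the allele needs a time exponential in $1/\e$ to recover.
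\end{abstract}

\maketitle

\section{Introduction}

Selection sees a recessive allele only in its homozygous carriers, and therefore removes it slowly. This has been part of \emph{population genetics} since Haldane \cite{Hal}; see also \cite{Nag}. In \emph{adaptive dynamics}, where competition regulates the population size, the rigorous theory started from individual-based models with clonal reproduction \cite{FM,Cha}. Collet, M\'el\'eard and Metz \cite{CMM} extended it to Mendelian diploids. In such models a new mutant changes the fitness of the other types, so an allele that disappears slowly enough may get a second chance. This paper concerns the theorem of Bovier, Coquille and Neukirch \cite{BCN} which describes such an event.

\subsection{The stochastic model}
Individuals are hermaphroditic and carry two alleles at one locus. At a rate given by its fertility, an individual picks a mate among those compatible with it, and each parent passes one allele, chosen uniformly, to the child. Individuals die naturally or from competition, whose strength per pair is of order $1/K$. As the carrying capacity $K$ tends to infinity, the genotype numbers divided by $K$ follow an ordinary differential equation on bounded time intervals \cite{FM,CMM}. Like the main theorem of \cite{BCN}, our result is about this equation only.

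\subsection{Previous works}
Neukirch and Bovier \cite{NB} studied the replacement of an allele $a$ by a fitter, dominant allele $A$. The heterozygotes $aA$ then decay like $1/t$, whereas the decay is exponential in the co-dominant setting of \cite{CMM}. In \cite{BCN} a third allele $B$, fitter still and dominant over both, appears when the density of $aA$ is $\e$. Its carriers neither mate nor compete with $aa$. Theorem 3.1 of \cite{BCN} states that the system converges to an equilibrium at which $aa$ and $BB$ coexist. It also gives orders of magnitude for the time needed and for the amount of $a$ along the way.

The argument in \cite{BCN} has close to thirty intermediate statements, most of them comparisons between genotypes, and ends with a centre manifold calculation by computer algebra. See the thesis \cite{Str} and the lecture notes \cite[Section 10.4]{BK} for further accounts of this work. We know of no independent proof, and of no earlier correction of the statement.

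\subsection{Goal of the paper}
Our aim is a proof that can be checked by hand. The theorem of \cite{BCN} cannot be proved exactly as printed, because \emph{two of its quantitative claims are false}: the exponent of the recovery time, and the exponent of the lowest level of $a$ under purely phenotypic competition. Section \ref{sec-comp} gives the details. We prove its other claims in a larger range of parameters, and we prove two-sided estimates in place of the false ones.

There are two sources of simplification. First, once $B$ has invaded, the solution remains for ever in one explicit region, where a single expansion of the vector field is valid. Second, we do not follow the quickly relaxing genotypes precisely. We add constant multiples of them to the slow ones, chosen so that the unwanted terms cancel or have a good sign. This gives three linear functions $U,V,W$ of the densities. The ratio $U/V$ obeys a Riccati-type equation which yields the recovery and its time scale, and $W$ is a Lyapunov function near the final equilibrium.

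From \cite{BCN} we take the division into four phases, the use of barriers, and the idea of comparing $n_{aB}$ with $n_{AB}$ and $n_{aA},n_{AA}$ with $n_{AB}^2$. Treating deviations from Hardy--Weinberg proportions as fast variables is classical \cite{Nag,Cor}. Correcting a slow variable by fast ones is an elementary case of the perturbed test function method \cite{Kur}. No result from these works is used in the proof.

Section \ref{sec-model} defines the system and Section \ref{sec-res} states the theorem. The proof occupies Section \ref{sec-proof}, and Section \ref{sec-disc} comments on its scope.

\medskip
\noindent\textbf{Notation.} For positive quantities, $g=\Theta(h)$ means that $g/h$ stays between two positive constants as $\e\to0$. References to \cite{BCN} are to its arXiv version.

\section{Model setup}\label{sec-model}

The state is the vector of densities $n=(n_{aa},n_{aA},n_{AA},n_{aB},n_{AB},n_{BB})$. The genotype $aa$ has phenotype $a$, the genotypes $aA$ and $AA$ have phenotype $A$, and the other three have phenotype $B$. The rates are those of \cite{BCN}.
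\begin{itemize}
\item[\textbf{(B1)}] Every genotype has fertility $f$.
\item[\textbf{(B2)}] Phenotypes $a,A,B$ have natural death rates $D+\D$, $D$, $D-\D$.
\item[\textbf{(B3)}] The competition coefficient is $0$ between phenotypes $a$ and $B$, it is $c-\eta$ between $aA$ and $BB$, and it is $c>0$ for all other pairs.
\item[\textbf{(B4)}] All matings are allowed, except between phenotypes $a$ and $B$.
\end{itemize}

\subsection{Birth rates}
The formulas are shorter if the heterozygotes are halved. Put
\[
(x,y,z,u,v,w)=\bigl(n_{aa},\tfrac12n_{aA},n_{AA},\tfrac12n_{aB},\tfrac12n_{AB},n_{BB}\bigr).
\]
Outside $aa$, the alleles $a,A,B$ are present in amounts proportional to
\[
\alpha=y+u,\qquad \gamma=y+z+v,\qquad \beta=u+v+w.
\]
Phenotypes $a$, $B$ and $A$ choose their mates from pools of respective sizes
\[
\Sg_3=x+2y+z,\qquad \Sg_5=\alpha+\gamma+\beta,\qquad \Sg_6=x+\Sg_5.
\]
Let $\pi=(x+y)/\Sg_3$ be the frequency of the allele $a$ among the mates of $aa$, and let
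\[
\ta=\frac u{\Sg_5}+\frac y{\Sg_6},\qquad
\tg=\frac v{\Sg_5}+\frac{y+z}{\Sg_6},\qquad
k=\frac12\Bigl(\frac\beta{\Sg_5}+\frac\beta{\Sg_6}\Bigr),\qquad
\phi=\frac12\Bigl(\frac x{\Sg_3}+\frac x{\Sg_6}\Bigr).
\]
After regrouping, the Mendelian birth rates of \cite[Section 2.1]{BCN} read
\begin{align*}
b_{aa}&=f\bigl[\alpha\ta+(\pi+y/\Sg_6)x\bigr], & b_{aB}&=2f\bigl[ky+\beta u/\Sg_5\bigr],\\
b_{aA}&=f\bigl[\gamma\ta+\alpha\tg+2\phi(y+z)\bigr], & b_{AB}&=2f\bigl[k(y+z)+\beta v/\Sg_5\bigr],\\
b_{AA}&=f\gamma\tg, & b_{BB}&=f\beta^2/\Sg_5.
\end{align*}
Their sum is $f\Sg_6$.

\subsection{Death rates}
By (B2) and (B3),
\begin{align*}
d_{aa}&=n_{aa}(D+\D+c\Sg_3), & d_{aB}&=n_{aB}(D-\D+c\Sg_5),\\
d_{aA}&=n_{aA}(D+c\Sg_6-\eta n_{BB}), & d_{AB}&=n_{AB}(D-\D+c\Sg_5),\\
d_{AA}&=n_{AA}(D+c\Sg_6), & d_{BB}&=n_{BB}(D-\D+c\Sg_5-\eta n_{aA}).
\end{align*}

\subsection{Large population limit}
The system to be studied is
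\begin{equation}\label{sys}
\dot n_i=b_i(n)-d_i(n),\qquad i\in\{aa,aA,AA,aB,AB,BB\}.
\end{equation}
On their own, the three homozygous populations have the equilibrium densities
\[
\bar n_a=\frac{f-D-\D}c,\qquad \bar n_A=\frac{f-D}c,\qquad \bar n_B=\frac{f-D+\D}c.
\]

\subsection{Initial condition}
For a fixed constant $C_0$ and small $\e>0$ we assume
\begin{equation}\label{init}
\begin{gathered}
0\le n_{aa}(0)\le\e^2,\qquad n_{aA}(0)=\e,\qquad |n_{AA}(0)-\bar n_A|\le C_0\e,\\
n_{AB}(0)=\e^3,\qquad n_{aB}(0)=n_{BB}(0)=0.
\end{gathered}
\end{equation}
This includes the initial conditions of \cite{BCN}.

\section{Results}\label{sec-res}

Let $p_{aB}=(\bar n_a,0,0,0,0,\bar n_B)$. The recovery time and the lowest amount of the allele $a$ are
\[
\tau_\delta=\inf\{t\ge0:\|n(t)-p_{aB}\|_\infty\le\delta\},\qquad
M=\inf_{t\ge0}\,(2n_{aa}+n_{aA}+n_{aB})(t).
\]
For $\eta>0$ set
\begin{equation}\label{theta}
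\theta=\frac{\D\,(f+\D-\eta\bar n_B)}{f\,\eta\bar n_B}.
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $D_0>0$ with the following property. Assume
\[
\textup{\textbf{(C1)}}\ \ 0<\D<D,\qquad
\textup{\textbf{(C2)}}\ \ f\ge D/D_0,\qquad
\textup{\textbf{(C3)}}\ \ 0\le\eta\le c/2.
\]
Then, for all small $\e$, the solution of \eqref{sys}, \eqref{init} converges to $p_{aB}$. Moreover, for fixed $\delta\in(0,\bar n_a)$ and $\e\to0$:
\begin{enumerate}
\item if $\eta>0$, then $\tau_\delta=\Theta(\e^{-\theta})$ and $M=\Theta(\e^{\max(1,\theta)})$;
\item if $\eta=0$, then $\tau_\delta=e^{\Theta(1/\e)}$ and $M=e^{-\Theta(1/\e)}$.
\end{enumerate}
In particular, $M=\Theta(\e)$ if and only if $\eta\ge\D/\bar n_B$.
\end{theorem}

\subsection{Comparison with the original statement}\label{sec-comp}
For $\D$ small, $f$ large and $0\le\eta<c/2$, Theorem 3.1 of \cite{BCN} makes four claims:
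\begin{itemize}
\item[(a)] the solution converges to $p_{aB}$;
\item[(b)] $M$ is at least of order $\e$ if $\eta>4\D/\bar n_B$;
\item[(c)] $\tau_\delta=\Theta(\e^{-1/(1+\eta\bar n_B-\D)})$;
\item[(d)] $M=\Theta(\e^{1+\D/(1+\D)})$ if $\eta=0$.
\end{itemize}
Theorem \ref{main} contains (a), gives (b) with the optimal threshold, and contradicts (d). To compare it with (c), write
\begin{equation}\label{chi}
\frac1\theta=1+\chi\,(\eta\bar n_B-\D),\qquad \chi=\frac{f+\D}{\D(f+\D-\eta\bar n_B)}\ge\frac1\D.
\end{equation}
Claim (c) has $1$ in place of $\chi$. For $\D<1$ it therefore holds only when $\eta\bar n_B=\D$. The factor is lost in the estimate of $T_2$ in \cite[Section 4.3]{BCN}. There $n_{aA}+n_{aB}$ is compared with a power of $t$ whose exponent is known only up to a multiplicative constant, and this constant is then dropped.

There is a quick check which does not depend on our proof. Multiplying $f,D,\D,c,\eta$ by a common factor only changes the unit of time, so it cannot change an exponent of $\e$. It leaves $\theta$ unchanged, but not the exponents in (c) and (d).

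\subsection{Heuristics of the proof}\label{sec-heur}
Take units in which $f=\bar n_B=1$, and put
\begin{equation}\label{const}
m=D+\D,\qquad \mu=1+\D-\eta,\qquad \omega=\frac\D{1+\D},\qquad \lambda=\frac1\mu-\frac1{1+\D}.
\end{equation}
Then $\lambda=0$ if $\eta=0$, and $\theta=\omega/\lambda$ if $\eta>0$.

\smallskip\noindent\textbf{Phase 1.}
The allele $B$ invades in logarithmic time. The ratio of $a$ to $A$ stays of order $\e$.

\smallskip\noindent\textbf{Phase 2.}
Almost everyone is now $BB$, and $\dot u\approx y-u(u+v)$, $\dot v\approx y+z-v(u+v)$. While $R\approx u/v$ is small, the genotypes without $B$ relax quickly to
\[
x\approx u^2/m,\qquad y\approx(uv+x/2)/\mu,\qquad z\approx v^2/(1+\D).
\]
In the slow time $s=\int v\,dt$ this gives $dv/ds\approx-\omega v$ and $dR/ds\approx\lambda R+qR^2$, where $q>0$ because $m$ is small. If $\lambda>0$, then $R$ grows from $\e$ to order one by the time $s\approx\lambda^{-1}\ln(1/\e)$, when $v\approx\e^\theta$. If $\lambda=0$, then $aA$ and $AA$ have the same rates, only the rare $aa$ individuals distinguish $a$ from $A$, and $s$ must reach order $1/\e$. In both cases the real time is of order $1/v$.

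\smallskip\noindent\textbf{Phase 3.}
The ratio $R$ keeps growing until $aa$ outnumbers $AA$. Then at least half of the offspring of $aa$ are again $aa$, and this population grows exponentially.

\smallskip\noindent\textbf{Phase 4.}
Competition from $aa$ and $BB$ removes the other four genotypes.

\section{Proof}\label{sec-proof}

Measure time in units of $1/f$ and densities in units of $\bar n_B$. This replaces $(f,D,\D,c,\eta)$ by $(f,D,\D,c\bar n_B,\eta\bar n_B)/f$, preserves $\theta$, and multiplies $\delta$ and the initial data by a constant. With the notation \eqref{const}, we may thus assume
\[
f=\bar n_B=1,\qquad c=1-D+\D,\qquad c\bar n_a=1-m,\qquad 0<\D<D\le D_0.
\]
Assumption (C3) becomes
\begin{equation}\label{mu}
(1+m)/2\le\mu\le1+\D.
\end{equation}

We choose first $D_0$, then a level $\e_0$ depending on the model parameters and $\delta$, and finally $\e$. Each is taken as small as the finitely many inequalities below require. Constants in $O_*(\cdot)$ are absolute. Constants in $O(\cdot)$ depend only on the model parameters, so a term $O(\e_0)$ can be made small. The constants $C$, and those in $\lesssim$ and $\asymp$, may also depend on $\e_0$, but never on $\e$ or $t$. Finally, $o(1)$ refers to $\e\to0$ and is uniform on the time interval considered.

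\subsection{Preliminaries}
With $\nu=c(1-\Sg_5)$ and $\ell=(\alpha+\gamma)/\Sg_5-\nu$, the system \eqref{sys} is
\begin{align}
\dot x&=\alpha\ta+(\pi+y/\Sg_6-m-c\Sg_3)x,\label{ex}\\
\dot y&=\tfrac12(\gamma\ta+\alpha\tg)+\phi(y+z)-(1+\D+cx-\nu-\eta w)y,\label{ey}\\
\dot z&=\gamma\tg-(1+\D+cx-\nu)z,\label{ez}\\
\dot u&=ky-\ell u,\qquad \dot v=k(y+z)-\ell v,\label{euv}
\end{align}
together with $\dot w=\beta^2/\Sg_5-(1-\nu-2\eta y)w$. Taking sums, we get
\begin{align}
\dot\beta&=\Bigl(\nu-\frac{x(2y+z)}{2\Sg_5\Sg_6}\Bigr)\beta+2\eta yw,\label{eb}\\
\dot\Sg_5&=\nu\Sg_5-(\D+cx)(2y+z)+4\eta yw+\frac{x(y+z)}{\Sg_3}-\frac{xy}{\Sg_6}-\alpha\ta.\label{eS}
\end{align}

\begin{lemma}\label{basic}
The solution exists for all $t\ge0$ and is nonnegative and bounded. Moreover $y,z,v>0$, and
\[
\frac{u(t)}{v(t)}\le\max_{[0,t]}\frac y{y+z}\le1.
\]
\end{lemma}

\begin{proof}
Birth rates are nonnegative, and competition within each genotype gives $\dot\Sg_6\le\Sg_6-c\Sg_6^2/6$. So the death rates per capita are bounded, positive coordinates stay positive, and no denominator tends to zero in finite time. The last claim follows from $u(0)=0$ and
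\[
\frac d{dt}\,\frac uv=\frac{k(y+z)}v\Bigl(\frac y{y+z}-\frac uv\Bigr).\qedhere
\]
\end{proof}

Phases 2, 3 and 4 all take place in the region
\[
\TT=\Bigl\{0<v\le5\e_0,\quad u\le v,\quad x\le1,\quad \tfrac13v^2\le z\le3v^2,\quad y\le\tfrac{10}mv^2,\quad |\nu|\le Lv^2\Bigr\}.
\]
The constant $L\ge1$ depends only on the model parameters and is fixed in the next proof.

\begin{lemma}\label{tube}
In $\TT$ we have $\ell=O(v)$ and
\begin{align}
\dot u&=\tfrac{2+x}{2+2x}\,y-u(u+v)+O(uv^2+vy),\label{ru}\\
\dot v&=\tfrac{2+x}{2+2x}\,(y+z)-v(u+v)+O(v^3),\label{rv}\\
\dot z&=v^2-(1+\D+cx)z+O(v^3),\label{rz}\\
\dot y&=uv+\phi(y+z)-(\mu+cx)y+O(uv^2+vy),\label{ry}\\
\dot x&=\alpha\ta+\bigl(\pi-m-cx+O(v^2)\bigr)x,\label{rx}
\end{align}
where $\alpha\ta=u^2+O(uv^2+vy)$ and $u^2/2\le\alpha\ta\le2(u+y)^2$. In particular $\dot u,\dot v=O(v^2)$. Once the solution is in $\TT$, it stays there as long as $v<5\e_0$.
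\end{lemma}

\begin{proof}
In $\TT$, up to errors $O(v^2)$, we have $\Sg_3=x$, $\Sg_5=1$, $\Sg_6=1+x$, $\gamma=\tg=v$ and $\ell=u+v$. Also $\beta,w=1+O(v)$ and $\ta=u+O(uv^2+y)$. Substitution in \eqref{ex}--\eqref{euv} gives the expansions.

By \eqref{eS}, $|\dot\nu+c\Sg_5\nu|\le L'v^2$, where $L'$ does not depend on $L$ provided $\Sg_5\in[\frac12,2]$. Take $L=4L'+1$, and then $\e_0$ so small that this proviso holds in $\TT$. Since $c\ge\frac12$, we have $c\Sg_5\ge\frac14$. Next, $\phi\le\frac12(1+x)+O(v^2)$, so \eqref{ry} and \eqref{mu} give $\dot y\le4v^2-\frac m2y+O(v^3)$. Hence, up to errors $O(v^3)$,
\begin{align*}
\dot z&\le-2v^2\quad\text{if } z=3v^2, & \dot y&\le-v^2\quad\text{if } y=\tfrac{10}mv^2,\\
\dot z&\ge\tfrac14v^2\quad\text{if } z=\tfrac13v^2, & \tfrac d{dt}|\nu|&\le-\tfrac14v^2\quad\text{if } |\nu|=Lv^2.
\end{align*}
As $\frac d{dt}v^2=O(v^3)$, the field points strictly inwards on these faces. At $x=1$ we have $\dot x\le1-m-c+O(v^2)=-2\D+O(v^2)<0$. The conditions $v>0$ and $u\le v$ hold by Lemma \ref{basic}.
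\end{proof}

\subsection{Phase 1: Invasion of $B$}
Let $T_1=\inf\{t\ge0:\gamma(t)=\e_0\}$.

\begin{proposition}\label{ph1}
We have $T_1\lesssim\ln(1/\e)$. On $[0,T_1]$,
\[
z\asymp1,\qquad y\asymp\e,\qquad u\lesssim\e,\qquad x\lesssim\e^2.
\]
At time $T_1$ the solution is in $\TT$, with $\e_0/2\le v\le\e_0$ and $u\asymp\e$.
\end{proposition}

\begin{proof}
Put $Z=z/\gamma^2$ and $N=\nu/(\D\gamma^2)$. At time $0$, each of $z,\gamma,\Sg_5$ equals $\bar n_A+o(1)$, and $\nu=\D+o(1)$. So $Z(0),N(0)=1+O_*(D)$. Let $I$ be the maximal interval starting at $0$ on which
\[
\gamma\ge\e_0,\qquad Z,N\in[\tfrac12,2],\qquad x+y+u\le\sqrt\e.
\]
We show that $I$ is bounded and that only the first condition can end it.

\emph{(1) The alleles $A$ and $B$.} On $I$ we have $\nu>0$, hence $\gamma\le\Sg_5<1$ and $\nu\le2\D$. Equations \eqref{ey}--\eqref{eS} give $\dot\alpha=o(1)$ and
\[
\dot\beta=(\nu+o(1))\beta,\qquad \dot\Sg_5=\nu\Sg_5-\D z+o(1),\qquad \dot\gamma=\nu\gamma-\D z+o(1),
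\]
the last one because $\gamma=\Sg_5-\beta-\alpha$. Thus $\dot\gamma/\gamma=O_*(D)$, and
\begin{align*}
\dot Z&=1/\Sg_5-(1+\D-\nu+2\dot\gamma/\gamma)Z+o(1)=1-Z+O_*(D),\\
\dot N&=cZ-(c\Sg_5+2\dot\gamma/\gamma)N+o(1)=Z-N+O_*(D).
\end{align*}
It follows that $Z,N=1+O_*(D)$ stay in $[\frac34,\frac54]$. Since $\nu\ge\D\e_0^2/2$, we have $\dot\beta\asymp\beta$. As $\beta(0)\asymp\e^3$ and $\beta\le1$, we obtain
\begin{equation}\label{intb}
|I|\lesssim\ln(1/\e),\qquad \int_I(\beta+\sqrt\e)\,dt\lesssim1.
\end{equation}

\emph{(2) The allele $a$.} On $I$ we have $z\asymp1$. Put $Y=y/z$ and $\bar Y(t)=\max_{[0,t]}Y$, so that $\e\lesssim\bar Y\lesssim\sqrt\e$. Lemma \ref{basic} gives $u\le\beta\bar Y$. By \eqref{ex}, $\dot x\le C\bar Y^2-\frac m2x$, and since $\bar Y$ is nondecreasing, $x\lesssim\bar Y^2$. From \eqref{ey} and \eqref{ez},
\[
z\dot Y=\frac\gamma2\Bigl(\frac{u-Yv}{\Sg_5}-\frac{Yy}{\Sg_6}\Bigr)+\frac{\tg}2\,(u-Yv-Yy)+\phi(y+z)+\eta wy.
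\]
Separating the positive and the negative terms, we find
\[
-C(\beta+\sqrt\e)\,Y\le\dot Y\le C(\beta+\sqrt\e)\,\bar Y.
\]
Gronwall's inequality and \eqref{intb} give $Y\asymp\e$. This proves the stated bounds on $I$, and shows that $I=[0,T_1]$.

\emph{(3) The state at $T_1$.} Here $v=\gamma-y-z\in[\e_0-3\e_0^2,\e_0]$, so the bounds above place the solution in $\TT$. Also $\beta(T_1)\ge\frac12$ and $\dot\beta\le\beta$ on $I$. Hence $T_1\ge1$ and $k\asymp1$ on $[T_1-1,T_1]$. On that interval $\dot u\ge\e/C-Cu$, which gives $u(T_1)\gtrsim\e$.
\end{proof}

\subsection{Phase 2: Slow growth of $a$ relative to $A$}
Define
\[
U=u+\frac y\mu+4x,\qquad V=v-u+\frac z{1+\D},\qquad R=\frac UV.
\]
At all times, $U$ is comparable to the amount $2(x+y+u)$ of the allele $a$. The next lemma is the main computation of the paper.

\begin{lemma}\label{key}
In $\TT\cap\{R\le1\}$ we have $v/2\le V\le2v$, $x\le v$, and
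\begin{gather}
\dot V/V=\bigl(-\omega+O(R+v)\bigr)v,\label{V}\\
\tfrac14Rv-E\ \le\ \dot R/R-\lambda v\ \le\ 5(u+x/U)+E,\qquad E=O(v^2+vy/U).\label{R}
\end{gather}
\end{lemma}

\begin{proof}
The first claims follow from $v\le V+u\le2V$ and $4x\le U\le V\le v+3v^2$. As $x\le v$ and $(y+z)/\Sg_3=1-\pi$, Lemma \ref{tube} gives, up to errors $O(uv^2+vy+vx)$,
\[
\dot u=y-u(u+v),\qquad \dot y=uv+\tfrac12(1-\pi)x-\mu y,\qquad \dot x=u^2+(\pi-m)x.
\]
The terms linear in $y$ cancel in $\dot U$. Since $1/\mu-1=\lambda-\omega$,
\[
\dot U=(\lambda-\omega)uv+3u^2+\Bigl(\frac{1-\pi}{2\mu}+4\pi-4m\Bigr)x+O(uv^2+vy+vx).
\]
By \eqref{mu}, the coefficient of $x$ lies in $[\frac13,4]$ for every $\pi\in[0,1]$, if $D_0$ is small. We write $uv=Uv+O(vy+vx)$ and absorb $O(vx)$ into this coefficient. In $\dot V$ the terms linear in $y$ and $z$ cancel, by \eqref{ru}--\eqref{rz}. Altogether,
\begin{align*}
\dot U&=(\lambda-\omega)vU+3u^2+hx+O(uv^2+vy),\qquad \tfrac14\le h\le5,\\
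\dot V&=-\omega v^2+u^2+O(v^3)=-\omega vV+u^2-\omega uv+O(v^3).
\end{align*}
As $u\le U\le2Rv$, the second line gives \eqref{V}. The two lines together give
\[
\frac{\dot R}R-\lambda v=\frac{3u^2+hx}U+\frac{\omega uv-u^2}V+O\Bigl(v^2+\frac{vy}U\Bigr),
\]
and the upper bound in \eqref{R} follows. Since $U\le V$, the two fractions add up to at least $(2u^2+x/4)/U$. Moreover $U^2\le3u^2+12y^2+48x^2$, so $2u^2+x/4\ge U^2/2-6y^2$. This yields the lower bound, because $U/2\ge Rv/4$ and $y^2=O(vy)$.
\end{proof}

By Proposition \ref{ph1}, $\pi\lesssim\e$ on $[0,T_1]$. Let
\[
T_2=\inf\{t>T_1:\pi(t)=\e_0\},\qquad v_*=v(T_2).
\]

\begin{proposition}\label{ph2}
The time $T_2$ is finite, and on $[T_1,T_2]$ the solution stays in $\TT\cap\{R<1\}$. We have $R(T_2)\asymp1$ and $T_2\asymp1/v_*$. Furthermore:
\begin{enumerate}
\item if $\eta>0$, then $v_*\asymp\e^\theta$ and $\min_{[T_1,T_2]}U\asymp\min(\e,v_*)$;
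\item if $\eta=0$, then $\ln(1/v_*)\asymp1/\e$ and $\e v_*\lesssim\min_{[T_1,T_2]}U\lesssim v_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{(1) Decay of $v$.} Up to $T_2$ we have $(x+y)/(y+z)=\pi/(1-\pi)\le2\e_0$, so $u\le2\e_0v$ by Lemma \ref{basic}. While the solution is in $\TT$, it follows that $x=O(v^2)$ and $R=O(\e_0)<1$. Then \eqref{V} gives
\begin{equation}\label{Vdec}
-2\omega v\le\dot V/V\le-\omega v/2.
\end{equation}
Thus $v\le2V\le2V(T_1)\le4\e_0$, and by Lemma \ref{tube} the solution cannot leave $\TT$ before $T_2$. Also $\frac d{dt}V^{-1}\asymp1$, so
\begin{equation}\label{vt}
v(t)\asymp(1+t-T_1)^{-1}.
\end{equation}

\emph{(2) The bounds $y\lesssim uv$ and $x\lesssim u^2$.} By \eqref{ry}, \eqref{rx} and $\pi\le\e_0$,
\[
\dot y\le2uv+x-\tfrac13y,\qquad \dot x\le4u^2+4y^2-\tfrac m2x.
\]
So $G=y+4x/m$ satisfies $\dot G\le O(uv)-\frac m4G$. By \eqref{euv}, the logarithmic derivatives of $uv$ and $u^2$ are at least $-2\ell\ge-m/8$. Hence
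\[
\frac d{dt}\,\frac G{uv}\le O(1)-\frac m8\,\frac G{uv}.
\]
As $G\lesssim uv$ at $T_1$, we get $y\le G\lesssim uv$ throughout. Now $\dot x\le Cu^2-\frac m2x$, and the same argument applied to $x/u^2$ gives $x\lesssim u^2$. In particular $\pi\le(x+y)/z\lesssim u/v\lesssim R$.

\emph{(3) The equation for $R$.} By step (2), we can write \eqref{R} as
\[
\dot R/R=(\lambda+qR)v+\rho,\qquad q\asymp1,\quad|\rho|\lesssim v^2,
\]
with continuous functions $q$ and $\rho$. By \eqref{vt}, $\int|\rho|\,dt\lesssim1$. So $\hat R=R\exp(-\int_{T_1}^t\rho)$ is comparable to $R$, and in the time $s=\int_{T_1}^tv$ it solves
\begin{equation}\label{ric}
\frac{d\hat R}{ds}=\lambda\hat R+\hat q\hat R^2,\qquad \hat q\asymp1,\qquad \hat R|_{s=0}\asymp\e.
\end{equation}
If $T_2$ were infinite, then $s$ would be unbounded by \eqref{vt}, and $\hat R$ would blow up, although $R<1$. Hence $T_2<\infty$. Since $\e_0=\pi\lesssim R$ at $T_2$, we have $R(T_2)\asymp1$ and $U(T_2)\asymp v_*$. Put $s_*=s(T_2)$.

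Let $\eta>0$, so that $\lambda>0$. Then \eqref{ric} gives $\int_0^{s_*}\hat R\,ds\le\hat R|_{s=s_*}/\lambda\lesssim1$. Integrating the logarithmic derivatives in \eqref{ric} and \eqref{V}, we obtain
\[
R\asymp\e e^{\lambda s},\qquad V\asymp e^{-\omega s},\qquad U\asymp\e e^{(\lambda-\omega)s}.
\]
So $e^{\lambda s_*}\asymp1/\e$ and $v_*\asymp\e^{\omega/\lambda}=\e^\theta$. As $U$ is comparable to a monotone function, its minimum is comparable to the smaller of its two end values.

Let $\eta=0$. Then $\frac d{ds}\hat R^{-1}=-\hat q$, so $s_*\asymp1/\e$, and \eqref{Vdec} gives $\ln(1/v_*)\asymp1/\e$. Since $\hat R$ increases and $V$ decreases, $U=RV\gtrsim\e v_*$.

In both cases $v_*\to0$ and $T_1=o(1/v_*)$, so \eqref{vt} gives $T_2\asymp1/v_*$.
\end{proof}

\subsection{Phase 3: Recovery of $aa$}
Let $T_3=\inf\{t>T_2:x(t)=\bar n_a-\e_0\}$.

\begin{proposition}\label{ph3}
We have $T_3-T_2\lesssim1/v_*$. On $[T_2,T_3]$ the solution stays in $\TT$, with $v\asymp v_*$ and $U\gtrsim v_*$.
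\end{proposition}

\begin{proof}
\emph{(1) The ratio $R$ reaches $1$.} Put $r=R(T_2)\asymp1$. As long as $r/2\le R\le1$ and $v\le\sqrt{v_*}$, the solution is in $\TT$ and $U\asymp v$. Then $vy/U\lesssim v^2$, and \eqref{R} gives
\[
\dot R/R\ge rv/8-Cv^2\ge rv/16.
\]
So $R$ increases and $\int v\,dt\lesssim1$. Since $\dot v/v=O(v)$, this implies $v\asymp v_*$. Hence $R$ reaches $1$ at a time $T'$ with $T'-T_2\lesssim1/v_*$. Until then $x\le v$, so $T'<T_3$.

\emph{(2) Exponential growth.} At $T'$ the equality $U=V$ reads $2u+4x=v+O(v^2)$. So at that time $x\ge v/25$ or $u\ge2v/5$. Let $J=[T',\min(T_3,T'+v_*^{-1/2})]$. Since $\dot u,\dot v=O(v^2)$, both $u$ and $v$ change by $o(v_*)$ on $J$, and the solution stays in $\TT$. We claim that
\begin{equation}\label{grow}
\dot x\gtrsim x+v_*^2\qquad\text{on }J.
\end{equation}

Consider first a time at which $x\ge z$, that is, $\pi\ge\frac12$. If $x\le\frac14$, then $\pi-m-cx\ge\frac14-m$. If $x\ge\frac14$, then $\pi=1-o(1)$, so
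\[
\pi-m-cx=c(\bar n_a-x)-o(1)\ge c\e_0-o(1).
\]
In both cases \eqref{rx} gives $\dot x\gtrsim x$, and \eqref{grow} follows because $x\ge z\ge v^2/3$.

If $x\ge v/25$ at $T'$, then $x$ therefore increases and stays above $z=O(v^2)$ on all of $J$. Otherwise $u\ge v/3$ on $J$, and at times when $x<z\le3v^2$, equation \eqref{rx} gives
\[
\dot x\ge\tfrac12u^2-2mx\ge\bigl(\tfrac1{18}-6m\bigr)v^2.
\]
For small $D_0$ this is again \eqref{grow}.

By \eqref{grow} and $x\le1$, the length of $J$ is at most $C\ln(1/v_*)<v_*^{-1/2}$. So $J$ ends at $T_3$. On $J$ we have $U\ge u+4x\gtrsim v_*$, since $x$ increases and $u$ changes by $o(v_*)$.
\end{proof}

\subsection{Phase 4: Convergence to $p_{aB}$}

\begin{proposition}\label{ph4}
For all $t\ge T_3$ the solution is in $\TT$, with $|x-\bar n_a|\le2\e_0$ and $v\lesssim v_*$. It converges to $p_{aB}$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Take $\e_0\le D$. In $\TT\cap\{|x-\bar n_a|\le2\e_0\}$ we have $x=1+O_*(D)$, $\pi=1+O(v^2)$ and $\phi=\frac34+O_*(D)+O(v^2)$. By \eqref{rv}--\eqref{ry} and $\mu\ge\frac12$, up to errors $O_*(D)(y+z)+O(v^3)$,
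\[
\dot v=\tfrac34(y+z)-uv-v^2,\qquad \dot y\le uv+\tfrac34z-\tfrac34y,\qquad \dot z=v^2-2z.
\]
Let $W=10v+11y+8z$. Since $u\le v$, we get, for small $D_0$ and $\e_0$,
\[
\dot W\le-\tfrac34y-\tfrac14z+uv-2v^2+O_*(D)(y+z)+O(v^3)\le-\tfrac12v^2.
\]
So $v\le W(T_3)\lesssim v_*=o(1)$ while the solution is in this set. There \eqref{rx} reads
\begin{equation}\label{logi}
\dot x=cx(\bar n_a-x)+O(v^2).
\end{equation}
Hence $|x-\bar n_a|$ cannot reach $2\e_0$, and by Lemma \ref{tube} the solution never leaves the set. As $W\asymp v$, we have $\dot W\le-W^2/C$, so $v\to0$. By the definition of $\TT$, also $y,z,u,\nu\to0$, and thus $w\to1$. Finally \eqref{logi} gives $x\to\bar n_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Convergence is part of Proposition \ref{ph4}. Take $5\e_0<\min(\delta,\bar n_a-\delta)$. Up to $T_2$ we have $x\le5\e_0$, so $\tau_\delta\ge T_2$. At $T_3$ the distance to $p_{aB}$ is at most $\e_0+o(1)$, so $\tau_\delta\le T_3$. Propositions \ref{ph2} and \ref{ph3} now give $\tau_\delta\asymp1/v_*$.

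We have $U\asymp\e$ on $[0,T_1]$, and $U\gtrsim v_*\asymp U(T_2)$ on $[T_2,\infty)$. Hence $M\asymp\min_{[T_1,T_2]}U$. Statements (1) and (2) follow from Proposition \ref{ph2}. The last assertion holds because, by \eqref{chi}, $\theta\le1$ exactly when $\eta\bar n_B\ge\D$.
\end{proof}

\section{Discussion}\label{sec-disc}

\noindent\textbf{The assumptions.}
Only the ratio $D/f$ has to be small, and no condition on $\D$ is needed beyond $\D<D$. We have not optimised $D_0$, and we do not claim that the values $f=6$, $D=0.7$ used in the simulations of \cite{BCN} satisfy (C2). Assumption (C3) enters only through \eqref{mu}. Its main role, as in \cite{BCN}, is to stop $aA$ from sustaining itself by mating with $aa$. We make no claim for $\eta>c/2$.

\medskip
\noindent\textbf{Finite populations.}
The corrected scales make $\eta$ more important than claims (c) and (d) suggest. As $\eta$ decreases to $0$, the exponent $\theta$ diverges. At $\eta=0$ the deterministic amount of $a$ falls below $1/K$, the density of one individual, whenever $\e\ll1/\ln K$. In this regime the deterministic recovery is therefore no evidence for recovery in the stochastic model. For $\eta\ge\D/\bar n_B$ the amount of $a$ never falls below its initial order, and this obstruction is absent. We prove nothing about the stochastic model itself.

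\appendix
\section{Summary of the phases}

The table lists the orders of magnitude at the end of each phase. Recall that $v_*\asymp\e^\theta$ for $\eta>0$, and $v_*=e^{-\Theta(1/\e)}$ for $\eta=0$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|ccccc}
 & \text{defined by} & \text{size} & n_{aa} & n_{aA} & n_{AA} & n_{aB} & n_{AB}\\ \hline
T_1 & \gamma=\e_0 & \lesssim\ln(1/\e) & \lesssim\e^2 & \e & 1 & \e & 1\\
T_2 & \pi=\e_0 & 1/v_* & \lesssim v_*^2 & \lesssim v_*^2 & v_*^2 & v_* & v_*\\
T_3 & x=\bar n_a-\e_0 & 1/v_* & 1 & \lesssim v_*^2 & v_*^2 & \lesssim v_* & v_*
\end{array}
\]

\end{document}
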